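\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mR}{\mathcal R}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\hf}{\hat f_n}
\newcommand{\hg}{\hat g}
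\newcommand{\X}{X_{k\De}}
\newcommand{\Y}{Y_{k\De}}
\newcommand{\ut}{\underline t}
\newcommand{\ii}{\mathsf i}
\newcommand{\nmean}{\frac1n\sum_{k=0}^{n-1}}

\title{A short proof of the oracle inequality for drift estimation\\ with deep neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oga and Koike bounded the generalization error of neural network least squares estimators for the drift of a discretely observed multi-dimensional diffusion. We give a short proof of their oracle inequality and of the resulting rate for compositional drifts, under the same assumptions. The dependence of the observations and the noise are both handled by applying Jensen's inequality to an exponential supermartingale. No coupling, symmetrization, Bernstein inequality, self-normalized inequality or entropy integral is needed.
\end{abstract}

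\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be the solution in $\R^d$ of
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\Sigma(X_t)\,dw_t,\qquad X_0=\eta,
\end{equation}
where $b:\R^d\to\R^d$, $\Sigma:\R^d\to\R^{d\times d}$, and the standard Wiener process $w$ is independent of $\eta$. The data are $X_0,X_\De,\dots,X_{n\De}$. We fix a coordinate $\ii$, put $\mK:=[0,1]^d$, and wish to estimate $f_0:=b^{\ii}\one_{\mK}$.

For regression with independent data, Schmidt-Hieber \cite{SH} proved an oracle inequality for sparse ReLU networks. Oga and Koike \cite{OK} obtained its counterpart for \eqref{eq:sde}, and their proof has two parts. The first compares the generalization error with the empirical error. It cuts the sample and an independent copy into alternating blocks as in Yu \cite{Yu}, couples these with independent blocks, and bounds two moments of a normalized maximum by Bernstein's inequality. The second part bounds the empirical error. It splits the noise into three terms and uses self-normalized martingale inequalities and Dudley's entropy integral.

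Several related results have appeared since. Kurisu et al.\ \cite{KFK} treat nonlinear time series, again by coupling blocks. Ren et al.\ \cite{RLYR} study periodic diffusions through subsampling and local Rademacher complexities. Gloter and Yoshida \cite{GY} compare the two errors for H\"older smooth estimators by kernel smoothing. Noguchi and Ogihara \cite{NO} extend the oracle inequality to L\'evy-driven equations. They quote the first part of \cite{OK}, and control the jumps by an exponential supermartingale and $\psi_1$-chaining.

In this paper we keep the division into two parts, but derive both from one observation. Let $(U_g)_{g\in\mG}$ be finitely many integrable random variables with $\E[e^{U_g}]\le1$. Then every random element $\hg$ of $\mG$ satisfies, by Jensen's inequality,
\begin{equation}\label{eq:key}
\E[U_{\hg}]\le\log\E[e^{U_{\hg}}]\le\log\sum_{g\in\mG}\E[e^{U_g}]\le\log\#\mG.
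\end{equation}
In the first part, $U_g$ compares squared errors with their conditional expectations given the distant past, so that the definition of the $\beta$-mixing coefficient applies directly. In the second part, $e^{U_g}$ is the stochastic exponential of the whole martingale noise. The resulting bound has a free parameter, and it covers both the main term and the error made in replacing the estimator by a point of a net.

The individual devices are not new. Inequality \eqref{eq:key} is the usual maximal inequality for a finite class. We take conditioning on the distant past, along residue classes of the time index, from Agarwal and Duchi \cite{AD}; see also \cite{ACN}. Offsetting the noise by a multiple of the empirical error is the method of Liang et al.\ \cite{LRS}. Ziemann and Tu \cite{ZT} combine its martingale version with a lower tail bound for the empirical error, under different dependence conditions. Our sum over successively finer nets is ordinary chaining. What we contribute is the combination, which reduces the probabilistic content of the theorem to two short lemmas. On neural networks we use the same two deterministic results of \cite{SH} as \cite{OK} does, and we use no result of \cite{OK}.

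Section \ref{sec:def} gives the setting and Section \ref{sec:main} states the two theorems, which are proved in Sections \ref{sec:oracle} and \ref{sec:rate}. The Appendix contains the network construction for the second theorem and an example on the role of the dimension.

\paragraph{Notation.}
Throughout, $T:=n\De$. The symbol $|\cdot|$ stands for the Euclidean or Frobenius norm, $|\cdot|_\infty$ for the largest absolute value of an entry, and $\#$ for cardinality. We put $\|f\|_\infty:=\sup_{\mK}|f|$. The $\ii$-th row of $\Sigma$ is $\Sigma^{\ii}$.

\section{Assumptions and definitions}\label{sec:def}

\subsection{Assumptions on the diffusion process model}

Let $\mA_u:=\sigma(X_v:v\le u)$ for $u\ge0$, and let $\mA_u$ be trivial for $u<0$. The $\beta$-mixing coefficient of \cite{VR} is
\[
\beta_X(t):=\sup_{u\ge0}\E\Big[\operatorname*{ess\,sup}_{A\in\sigma(X_v:v\ge u+t)}\big|\Pb(A\mid\mA_u)-\Pb(A)\big|\Big].
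\]
The following three assumptions are those of \cite{OK}.

\begin{ass}\label{ass:lip}
The maps $b$ and $\Sigma$ are Lipschitz on $\R^d$, with constants $C_b'$ and $C_\Sigma'$. We set $C_b:=\sup_{\mK}|b|$ and $C_\Sigma:=\sup_{\mK}|\Sigma|$.
\end{ass}

\begin{ass}\label{ass:mix}
For some $C_\beta,C_\beta'>0$ and all $t>0$, $\beta_X(t)\le C_\beta'e^{-C_\beta t}$.
\end{ass}

\begin{ass}\label{ass:samp}
$\De\le1$ and $T\ge2$.
\end{ass}

\subsection{Multilayer neural networks}

Let $\sigma(x):=x\vee0$ act on vectors coordinatewise, and put $\sigma_{\bv}(y):=\sigma(y-\bv)$. A network of depth $L\ge1$ and widths $\bp=(d,p_1,\dots,p_L,1)$ is a function
\[
x\mapsto W_L\sigma_{\bv_L}W_{L-1}\cdots W_1\sigma_{\bv_1}W_0x,
\qquad W_j\in\R^{p_{j+1}\times p_j},\quad \bv_j\in\R^{p_j},
\]
with $p_0=d$ and $p_{L+1}=1$. Its parameters are the entries of the $W_j$ and $\bv_j$. The class $\mF(L,\bp,s,F)$ consists of the functions $f\one_{\mK}$, where $f$ is such a network, all its parameters lie in $[-1,1]$, at most $s$ of them are non-zero, and $\|f\|_\infty\le F$.

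By \cite[Lemma 5 and Remark 1]{SH}, for $\delta\in(0,1]$ the class $\mF(L,\bp,s,\infty)$ can be covered by $\mathcal N(\delta)$ balls of radius $\delta$ for $\|\cdot\|_\infty$, where
\begin{equation}\label{eq:entropy}
\log\mathcal N(\delta)\le(s+1)\log\big(2^{2L+5}\delta^{-1}(L+1)d^2s^{2L}\big).
\end{equation}

\subsection{Estimator}

An estimator $\hf$ is a random function that is jointly measurable in the data and its argument. Given an independent copy $X'$ of $X$, its generalization error is
\[
\mR_n(\hf,f_0):=\E\Big[\nmean(\hf-f_0)^2(\X')\Big].
\]
With $\Y:=(X^{\ii}_{(k+1)\De}-\X^{\ii})/\De$, the least squares criterion and the optimization error are
\[
\mQ_n(f):=\nmean\big(\Y-f(\X)\big)^2,\qquad
\Psi_n(\hf):=\E\Big[\mQ_n(\hf)-\inf_{f\in\mF(L,\bp,s,F)}\mQ_n(f)\Big].
\]

\section{Main results}\label{sec:main}

We begin with the oracle inequality, which is Theorem 3.1 of \cite{OK}.

\begin{thm}\label{thm:oracle}
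Let Assumptions \ref{ass:lip}--\ref{ass:samp} hold, and let $s\ge2$, $F\ge1$ and $\|f_0\|_\infty\le F$. For each $\tau>1$ there is a constant $C_\tau$, depending only on $(C_b,C_b',C_\Sigma,C_\Sigma',C_\beta,C_\beta',\tau)$, such that every estimator $\hf$ with values in $\mF(L,\bp,s,F)$ satisfies
\begin{multline}\label{eq:oracle}
\mR_n(\hf,f_0)\le\tau\Big(\Psi_n(\hf)+\inf_{f\in\mF(L,\bp,s,F)}\|f-f_0\|_\infty^2\Big)\\
+C_\tau F^2\Big(\frac{s\,(L\log s+\log(dT))\log T}{T}+\De\Big).
\end{multline}
\end{thm}

\begin{rem}\label{rem:d}
In \cite{OK} the dimension is fixed, and the bound is written with $\log T$ in place of $\log(dT)$. That form follows from \eqref{eq:oracle} on multiplying $C_\tau$ by $1+\log_2d$. The entropy lemma of \cite{OK} contains the same term $\log d$, which is then absorbed into the constant without $d$ being listed; it is listed in \cite{NO}. This dependence cannot be avoided. Appendix \ref{app:d} shows that the inequality is false if it is required to hold uniformly in $d$ without this term.
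\end{rem}

We turn to the compositional classes of \cite{SH}. For $\beta>0$, let $\underline\beta:=\lceil\beta\rceil-1$.\footnote{For integer $\beta$, the notation of \cite{OK} would give $\underline\beta=\beta$. Like \cite{NO}, we follow \cite{SH}, from which \cite{OK} takes the class and its approximation theorem.} Denote by $\mC_r^\beta([l,u]^p,K)$ the set of $C^{\underline\beta}$ functions $g$ on $[l,u]^p$ that depend on at most $r$ variables and satisfy
\[
\sum_{|\alpha|_1<\beta}\sup|\partial^\alpha g|
+\sum_{|\alpha|_1=\underline\beta}\ \sup_{x\ne y}
\frac{|\partial^\alpha g(x)-\partial^\alpha g(y)|}{|x-y|_\infty^{\beta-\underline\beta}}\le K.
\]
Fix $\bd=(d_0,\dots,d_{q+1})$ with $d_0=d$ and $d_{q+1}=1$, positive integers $\bt=(t_0,\dots,t_q)$ with $t_i\le d_i$, and $\bbeta\in(0,\infty)^{q+1}$. We write $f_0\in\overline\mG(q,\bd,\bt,\bbeta,K)$ if $f_0=g_q\circ\dots\circ g_0$ on $\mK$. Here $g_i:[l_i,u_i]^{d_i}\to[l_{i+1},u_{i+1}]^{d_{i+1}}$ has components in $\mC_{t_i}^{\beta_i}([l_i,u_i]^{d_i},K)$, $[l_0,u_0]=[0,1]$, and $|l_i|,|u_i|\le K$ for $i\ge1$. Put
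\[
\beta_i^*:=\beta_i\prod_{\ell>i}(\beta_\ell\wedge1),\quad
\phi_n:=\max_iT^{-\frac{2\beta_i^*}{2\beta_i^*+t_i}},\quad
c_L^l:=\sum_{i=0}^q\frac{\beta_i+t_i}{t_i}\log_2(4t_i\vee4\beta_i).
\]
The next result is Theorem 3.2 of \cite{OK}.

\begin{thm}\label{thm:rate}
Let Assumptions \ref{ass:lip}--\ref{ass:samp} hold and let $f_0\in\overline\mG(q,\bd,\bt,\bbeta,K)$. Suppose that, for some $c_L^u,c_{\bp},c_s^l,c_s^u>0$,
\begin{enumerate}[label=(\roman*)]
\item $F\ge K\vee1$,
\item $11q+8+c_L^l\log_2(T\phi_n)\le L\le c_L^uT\phi_n$,
\item $\min_{1\le i\le L}p_i\ge c_{\bp}T\phi_n$,
\item $c_s^lT\phi_n\log T\le s\le c_s^uT\phi_n\log T$.
\end{enumerate}
Then every estimator $\hf$ with values in $\mF(L,\bp,s,F)$ satisfies
\[
\mR_n(\hf,f_0)\le2\Psi_n(\hf)+C\big(\phi_nL\log^3T+\De\big),
\]
where $C$ depends only on the constants in Assumptions \ref{ass:lip} and \ref{ass:mix} and on $(c_L^u,c_{\bp},c_s^l,c_s^u,q,\bd,\bt,\bbeta,F)$.
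\end{thm}

Since $\phi_n\ge1/T$, an exact minimizer of $\mQ_n$ has error $O(\phi_n\log^4T)$ when $L=O(\log T)$, $T\to\infty$ and $n\De^2\to0$. The minimax lower bound \cite[Theorem 3.3]{OK} is a separate result, which we do not revisit.

\section{Proof of Theorem \ref{thm:oracle}}\label{sec:oracle}

For a non-random bounded measurable function $g$, set
\begin{gather*}
\|g\|_n^2:=\nmean g(\X)^2,\qquad \|g\|_*^2:=\E\|g\|_n^2,\\
\nu_n(g):=\nmean g(\X)\big(\Y-f_0(\X)\big).
\end{gather*}
A random function is always substituted \emph{after} such a quantity has been computed. Thus $\mR_n(\hf,f_0)=\E\|\hf-f_0\|_*^2$.

In the two lemmas below, $\mG$ is a finite non-random set of measurable functions that are bounded by $B>0$ and vanish outside $\mK$. The random element $\hg$ of $\mG$ may depend on $X$ in any way.

\begin{lem}\label{lem:mix}
For every integer $m\ge1$ and every $\ep\in(0,1]$,
\[
\E\|\hg\|_*^2\le(1+\ep)\E\|\hg\|_n^2+B^2\Big(\frac{2m\log\#\mG}{\ep n}+\beta_X(m\De)\Big).
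\]
\end{lem}

\begin{lem}\label{lem:noise}
Under Assumptions \ref{ass:lip} and \ref{ass:samp}, there is a constant $C_1\ge1$, depending only on $(C_b,C_b',C_\Sigma,C_\Sigma')$, such that for every $\lambda>0$,
\[
\E[\nu_n(\hg)]\le C_1\Big\{\lambda\big(\E\|\hg\|_n^2+B^2\De\big)+\frac1\lambda\Big(\frac{\log\#\mG}{T}+\De\Big)\Big\}.
\]
\end{lem}

We prove the lemmas in Sections \ref{sec:mix} and \ref{sec:noise} and combine them in Section \ref{sec:concl}.

\subsection{Proof of Lemma \ref{lem:mix}}\label{sec:mix}

By scaling we may take $B=1$. Put
\[
\xi_k(g):=g(\X)^2\in[0,1],\qquad \pi_k(g):=\E[\xi_k(g)\mid\mA_{(k-m)\De}].
\]
Since $\xi_k(g)=\int_0^1\one_{\{\xi_k(g)>y\}}dy$, the definition of $\beta_X$ gives
\begin{equation}\label{eq:beta}
\E\Big[\max_{g\in\mG}\big|\E[\xi_k(g)]-\pi_k(g)\big|\Big]\le\beta_X(m\De).
\end{equation}
For $k<m$ the left side is zero. Next, for $x\in[0,1]$ we have $e^{-\ep x}\le\frac1{1+\ep x}\le1-\frac{\ep x}{1+\ep}$. Hence
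\begin{equation}\label{eq:laplace}
\E\big[e^{-\ep\xi_k(g)}\mid\mA_{(k-m)\De}\big]\le e^{-\frac\ep{1+\ep}\pi_k(g)}.
\end{equation}
Fix $r\in\{0,\dots,m-1\}$ and let
\[
U_g:=\sum_{0\le k<n,\ k\equiv r\ (\mathrm{mod}\ m)}\Big(\frac\ep{1+\ep}\pi_k(g)-\ep\,\xi_k(g)\Big).
\]
The terms preceding the one with index $k$ are $\mA_{(k-m)\De}$-measurable. So \eqref{eq:laplace} and successive conditioning give $\E[e^{U_g}]\le1$. Applying \eqref{eq:key} and summing over $r$, we get
\[
\E\Big[\nmean\pi_k(\hg)\Big]\le(1+\ep)\E\|\hg\|_n^2+\frac{1+\ep}\ep\cdot\frac{m\log\#\mG}n.
\]
By \eqref{eq:beta}, the left side is at least $\E\|\hg\|_*^2-\beta_X(m\De)$. \qed

\subsection{Proof of Lemma \ref{lem:noise}}\label{sec:noise}

We first recall the standard bound on increments. For $t\in[k\De,(k+1)\De]$, let $v(t):=\E[\one_{\mK}(\X)|X_t-\X|^2]$. This function is bounded, because a Lipschitz equation started in a bounded set has locally bounded second moments. The Cauchy--Schwarz inequality, the It\^o isometry and $\De\le1$ give
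\begin{align*}
v(t)&\le2\,\E\Big[\one_{\mK}(\X)\int_{k\De}^t\big(|b(X_u)|^2+|\Sigma(X_u)|^2\big)du\Big]\\
&\le4(C_b^2+C_\Sigma^2)\De+4(C_b'^2+C_\Sigma'^2)\int_{k\De}^tv(u)\,du.
\end{align*}
By Gronwall's inequality, $v(t)\le C_0\De$ with $C_0:=4(C_b^2+C_\Sigma^2)e^{4(C_b'^2+C_\Sigma'^2)}$. In particular, $\one_{\mK}(\X)\Y$ is integrable. Writing $\ut:=\De\lfloor t/\De\rfloor$, we also get
\[
\E[D]\le C_0\De,\qquad\text{where}\quad D:=\frac1T\int_0^T\one_{\mK}(X_{\ut})|X_t-X_{\ut}|^2dt.
\]

Let $g\in\mG$. As $g$ vanishes outside $\mK$, equation \eqref{eq:sde} gives $T\nu_n(g)=I_g+M_g$ with
\[
I_g:=\int_0^Tg(X_{\ut})\big(b^{\ii}(X_t)-b^{\ii}(X_{\ut})\big)dt,\qquad
M_g:=\int_0^Tg(X_{\ut})\Sigma^{\ii}(X_t)\,dw_t.
\]
Let $V_g:=\int_0^Tg(X_{\ut})^2|\Sigma^{\ii}(X_t)|^2dt$ be the quadratic variation of the last integral. By $xy\le\lambda x^2+y^2/\lambda$ and Assumption \ref{ass:lip}, almost surely for all $g\in\mG$,
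\begin{equation}\label{eq:path}
\frac{I_g}T\le\lambda\|g\|_n^2+\frac{C_b'^2D}\lambda,\qquad
\frac{V_g}{2T}\le C_\Sigma^2\|g\|_n^2+C_\Sigma'^2B^2D.
\end{equation}
In particular, $U_g:=\lambda M_g-\lambda^2V_g/2$ is integrable. Moreover, $e^{U_g}$ is the value at time $T$ of a positive local martingale started at $1$, so $\E[e^{U_g}]\le1$. Then \eqref{eq:key} reads
\[
\E[M_{\hg}]\le\frac\lambda2\E[V_{\hg}]+\frac{\log\#\mG}\lambda.
\]
Together with \eqref{eq:path}, this proves the lemma with $C_1:=1+C_\Sigma^2+C_0(C_b'^2+C_\Sigma'^2)$. \qed

\subsection{Proof of Theorem \ref{thm:oracle}}\label{sec:concl}

Write $\mF:=\mF(L,\bp,s,F)$ and choose $\ep\in(0,1)$ with $(1+\ep)^2/(1-\ep)\le\tau$. Below, $C$ denotes constants with the dependence allowed for $C_\tau$. Put
\[
H:=(s+1)\log\big(2^{2L+6}T(L+1)d^2s^{2L}\big),
\]
so that $1\le H\le Cs(L\log s+\log(dT))$.

\medskip\noindent\textbf{Step 1: Nets.}
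For $j\ge1$, apply \eqref{eq:entropy} with $\delta=T^{-j}/2$ and pick one element of $\mF$ from each ball that meets $\mF$. This gives a $T^{-j}$-net $\mF_j\subset\mF$ with $\log\#\mF_j\le jH$. Let $\tilde f_j$ be the first element of $\mF_j$, in a fixed order, with $\|\hf-\tilde f_j\|_\infty\le T^{-j}$. It is measurable because the functions in $\mF$ are continuous on $\mK$.

The difference $\tilde f_{j+1}-\tilde f_j$ takes at most $e^{3jH}$ values, each bounded by $2T^{-j}$. So Lemma \ref{lem:noise} with $B=2T^{-j}$ and $\lambda=T^j$ gives
\[
\E[\nu_n(\tilde f_{j+1}-\tilde f_j)]\le C_1T^{-j}\big(9+3jH/T\big).
\]
Also $|\nu_n(\hf-\tilde f_j)|\le T^{-j}\nmean\one_{\mK}(\X)|\Y-f_0(\X)|$, which tends to $0$ in $L^1$. Summing over $j$, with $\sum_jT^{-j}\le2/T$ and $\sum_jjT^{-j}\le2$, we obtain
\begin{equation}\label{eq:chain}
\E[\nu_n(\hf-\tilde f_1)]\le24C_1H/T.
\end{equation}
We also note the pointwise bound
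\begin{equation}\label{eq:round}
\big|(\hf-f_0)^2-(\tilde f_1-f_0)^2\big|\le4F/T.
\end{equation}

\medskip\noindent\textbf{Step 2: The empirical error.}
Fix $f\in\mF$, and put $\hat R:=\E\|\tilde f_1-f_0\|_n^2$ and $a:=\|f-f_0\|_\infty^2$. Expanding the squares gives
\[
\|\hf-f_0\|_n^2=\mQ_n(\hf)-\mQ_n(f)+\|f-f_0\|_n^2+2\nu_n(\hf-f).
\]
Taking expectations and using \eqref{eq:chain} and \eqref{eq:round}, we find
\[
\hat R\le\Psi_n(\hf)+a+2\E[\nu_n(\tilde f_1-f)]+CFH/T.
\]
The function $\tilde f_1-f$ takes at most $e^H$ values, each bounded by $2F$, and $\E\|\tilde f_1-f\|_n^2\le2(\hat R+a)$. Hence Lemma \ref{lem:noise} with $\lambda=\ep/(4C_1)$ bounds the third term on the right by $\ep(\hat R+a)+CF^2(H/T+\De)$. As $\hat R$ is finite,
\begin{equation}\label{eq:emp}
(1-\ep)\hat R\le\Psi_n(\hf)+(1+\ep)a+CF^2(H/T+\De).
\end{equation}

\medskip\noindent\textbf{Step 3: The generalization error.}
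Take $m:=\lceil\log T/(C_\beta\De)\rceil$. Then $\beta_X(m\De)\le C_\beta'/T$ and $m/n\le(1+C_\beta^{-1}\log T)/T$. By \eqref{eq:round} and Lemma \ref{lem:mix}, applied to $\tilde f_1-f_0$ with $B=2F$,
\[
\mR_n(\hf,f_0)\le(1+\ep)\hat R+CF^2\frac{H\log T}T.
\]
Inserting \eqref{eq:emp} and taking the infimum over $f$ gives \eqref{eq:oracle}. \qed

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

In this section and in Appendix \ref{app:approx}, constants have the dependence allowed in Theorem \ref{thm:rate}. We need the following deterministic estimate. It comes from the construction in the proof of \cite[Theorem 1]{SH}, and we prove it in Appendix \ref{app:approx}.

\begin{lem}\label{lem:approx}
Under the assumptions of Theorem \ref{thm:rate}, there are constants $T_0$ and $C$ such that $\inf_{f\in\mF(L,\bp,s,F)}\|f-f_0\|_\infty^2\le C\phi_n$ whenever $T\ge T_0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
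Increase $T_0$ so that (iv) implies $s\ge2$ for $T\ge T_0$. If $T<T_0$, the claim follows from $\mR_n(\hf,f_0)\le4F^2$ and $\phi_n\ge1/T_0$. If $T\ge T_0$, then (iv) gives $\log s\le C\log T$, and therefore
\[
s(L\log s+\log(dT))\,T^{-1}\log T\le C\phi_nL\log^3T.
\]
Now apply Theorem \ref{thm:oracle} with $\tau=2$, together with Lemma \ref{lem:approx}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:approx}}\label{app:approx}

We use \cite[Theorem 5]{SH}, which states the following. Let $h\in\mC_r^\beta([0,1]^r,Q)$, and let $m\ge1$ and $N\ge(\beta+1)^r\vee(Q+1)e^r$ be integers. Then there is a network $\tilde h$ with parameters in $[-1,1]$, depth $8+(m+5)(1+\lceil\log_2(r\vee\beta)\rceil)$, hidden widths $6(r+\lceil\beta\rceil)N$ and at most $141(r+\beta+1)^{3+r}N(m+6)$ non-zero parameters, such that
\[
\sup_{[0,1]^r}|\tilde h-h|\le(2Q+1)(1+r^2+\beta^2)6^rN2^{-m}+Q3^\beta N^{-\beta/r}.
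\]

\noindent\textbf{Step 1: Construction.}
Change each intermediate variable by $y\mapsto(y+F)/(2F)$. Then $f_0=h_q\circ\dots\circ h_0$ on $\mK$, and all intermediate values lie in unit cubes. The components of $h_i$ are defined on a subcube of $[0,1]^{d_i}$. Apply Whitney's extension theorem in their active variables; the norm of the extension operator does not depend on the subcube \cite[Chapter VI, Theorem 4]{St}. We may thus assume that they belong to $\mC_{t_i}^{\beta_i}([0,1]^{d_i},Q)$ for a constant $Q$.

Let $N_*:=T\phi_n=\max_iT^{t_i/(2\beta_i^*+t_i)}$. For a constant $c\in(0,1/2]$ chosen below, put
\[
N:=\lceil cN_*\rceil,\qquad m_i:=\Big\lfloor\frac{\beta_i+t_i}{t_i}\log_2N_*\Big\rfloor-5.
\]
For large $T$ we have $N\le2cN_*$, and the quoted theorem applies to each component of $h_i$ with $N$ and $m_i$. Running these networks in parallel gives a network $\tilde h_i$ with uniform error at most $CN_*^{-\beta_i/t_i}$. Let $\kappa(y):=\sigma(1-\sigma(1-y))$, which is the projection onto $[0,1]$, and set
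\[
\tilde f:=\tilde h_q\circ\kappa\circ\tilde h_{q-1}\circ\dots\circ\kappa\circ\tilde h_0,
\]
with $\kappa$ acting coordinatewise.

\medskip\noindent\textbf{Step 2: Error.}
The map $\kappa$ is $1$-Lipschitz and fixes the true intermediate values, and $h_i$ is H\"older of order $\beta_i\wedge1$. So the uniform error $e_i$ after stage $i$ satisfies $e_i\le CN_*^{-\beta_i/t_i}+Ce_{i-1}^{\beta_i\wedge1}$, with $e_{-1}=0$. By induction,
\[
\|\tilde f-f_0\|_\infty^2\le C\max_iN_*^{-2\beta_i^*/t_i}\le C\phi_n.
\]
If $\|\tilde f\|_\infty>F$, multiply the last weight matrix by $F/\|\tilde f\|_\infty$. Since $\|f_0\|_\infty\le F$, this at most doubles $\|\tilde f-f_0\|_\infty$.

\medskip\noindent\textbf{Step 3: Size.}
Each $\kappa$ adds two hidden layers. So the depth of $\tilde f$ is at most
\[
2q+\sum_{i=0}^q\big(8+(m_i+5)\log_2(4t_i\vee4\beta_i)\big)\le10q+8+c_L^l\log_2N_*\le L.
\]
Prepend identity layers to make the depth equal to $L$. They do not change $\tilde f$ on $\mK$. The widths are then at most $C_2N$ and there are at most $C_2N\log T+dL$ non-zero parameters, where $C_2$ does not depend on $c$. Choose $c$ with $4cC_2\le c_{\bp}\wedge c_s^l$. Since $L\le c_L^uN_*$, conditions (iii) and (iv) show that $\tilde f\one_{\mK}\in\mF(L,\bp,s,F)$ for large $T$, after padding with zeros. \qed

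\subsection{The term $\log d$ is necessary}\label{app:d}

This example justifies Remark \ref{rem:d} and is not used in the proofs. For each large integer $J$ we construct a model with $f_0=0$, $T\asymp J^2$, $\log d\asymp J$ and $\De\le1/T$. It satisfies Assumptions \ref{ass:lip} and \ref{ass:mix} uniformly in $J$, and an exact minimizer $\hf$ of $\mQ_n$ over $\mF(1,(d,1,1),2,1)$ has
\begin{equation}\label{eq:lower}
\mR_n(\hf,f_0)\ge cJ/T\asymp(\log d)/T\asymp T^{-1/2}.
\end{equation}
Without $\log d$, the right side of \eqref{eq:oracle} would be $O(T^{-1}\log^2T)$. Here $c$, $C$ and the constants in $\asymp$ are universal.

Let $R:=2^J$ and $m:=(JR)^2$. Write a point as $x=(x_1,x_2,z,u,y)$, where $z\in\R$, $u\in\R^m$, and $y=(y_S)$ is indexed by the subsets $S$ of $\{0,\dots,J-1\}$. Thus $d=3+m+2^J$. Fix a smooth $\psi:\R\to[0,1]$ that is supported in $[0,1]$ and equals $1$ on $[1/4,3/4]$. In the coordinates $(z,u,y)$, define
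\[
\Gamma(\theta):=\Big(R\cos\pi\theta,\ \frac\theta J(1,\dots,1),\ \Big(\sum_{l\in S}\psi(\theta-l)\Big)_S\Big),\qquad
\vartheta(u):=\frac Jm\sum_{i=1}^mu_i.
\]
Then $|\Gamma'|+|\Gamma''|\le CR$, and $\vartheta$ is $R^{-1}$-Lipschitz. Therefore
\[
b(x):=\Big(0,\ -x_2,\ \frac{1+(|z|\wedge R)}R\,\Gamma'(\vartheta(u))\Big)
\]
is $C$-Lipschitz on $\R^d$ and bounded by $C$ on $\mK$. Let $\Sigma_{22}=1$ be the only non-zero entry of $\Sigma$. Take $\ii=1$ and $\eta=(0,\zeta_0,\Gamma(0))$ with $\zeta_0\sim N(0,1/2)$.

The solution is $X_t=(0,\zeta_t,\Gamma(\theta_t))$, where $\zeta$ is a stationary Ornstein--Uhlenbeck process and $\dot\theta_t=R^{-1}+|\cos\pi\theta_t|$, $\theta_0=0$. Only $\zeta$ is random, so $\beta_X=\beta_\zeta$ decays exponentially and does not depend on $J$. Define $T$ by $\theta_T=J$, so that
\[
T=J\int_0^1\frac{d\theta}{R^{-1}+|\cos\pi\theta|}\asymp J^2,
\]
and take $n:=\lceil T^2\rceil$ and $\De:=T/n$.

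For $t\le T$, the point $\Gamma(\theta_t)$ lies in the unit cube exactly when $0\le\cos\pi\theta_t\le1/R$. This happens during $J$ time intervals $I_0,\dots,I_{J-1}$, whose lengths lie in $[1/(2\pi),1/2]$. During $I_l$ we have $\theta_t-l\in[1/4,3/4]$, so the coordinate $y_S$ equals $1$ if $l\in S$ and $0$ otherwise. Put
\[
\hat S:=\{l:\zeta_{k\De}\notin[0,1]\text{ for all }k\De\in I_l\},\qquad
\hf(x):=\sigma(y_{\hat S})\one_{\mK}(x).
\]
Then $\hf(\X)=0=\Y$ for all $k$, so $\hf$ minimizes $\mQ_n$. On the other hand, $\Pb(l\in\hat S)\ge\Pb(\max_{t\le1/2}\zeta_t<0)>0$, and $I_l$ contains at least $1/(4\pi\De)$ sampling times. At each of them, $\hf(\X')=1$ if $l\in\hat S$ and $\zeta'_{k\De}\in[0,1]$. Hence
\[
\mR_n(\hf,f_0)\ge\frac{J}{4\pi T}\,\Pb\Big(\max_{t\le1/2}\zeta_t<0\Big)\,\Pb(\zeta_0\in[0,1]),
\]
which is \eqref{eq:lower}. \qed

\begin{thebibliography}{99}
\bibitem{ACN} B. Ab\'el\`es, E. Clerico and G. Neu. Generalization bounds for mixing processes via delayed online-to-PAC conversions. arXiv:2406.12600, 2024.
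\bibitem{AD} A. Agarwal and J. C. Duchi. The generalization ability of online algorithms for dependent data. \emph{IEEE Trans. Inform. Theory} 59 (2013), 573--587.
\bibitem{GY} A. Gloter and N. Yoshida. Risk comparison theorems and application to deep learning of diffusion coefficients. arXiv:2609.13898, 2026.
\bibitem{KFK} D. Kurisu, R. Fukami and Y. Koike. Adaptive deep learning for nonlinear time series models. arXiv:2207.02546, 2022.
\bibitem{LRS} T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{Conference on Learning Theory}, 2015.
\bibitem{NO} T. Noguchi and T. Ogihara. Drift estimation for a multi-dimensional L\'evy-driven stochastic differential equation using deep neural networks. arXiv:2610.09813, 2026.
\bibitem{OK} A. Oga and Y. Koike. Drift estimation for a multi-dimensional diffusion process using deep neural networks. \emph{Stochastic Process. Appl.} 170 (2024), 104240. arXiv:2112.13332.
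\bibitem{RLYR} Y. Ren, Y. Lu, L. Ying and G. M. Rotskoff. Statistical spatially inhomogeneous diffusion inference. arXiv:2312.05793, 2023.
\bibitem{SH} J. Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.} 48 (2020), 1875--1897.
\bibitem{St} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{VR} V. A. Volkonskii and Yu. A. Rozanov. Some limit theorems for random functions I. \emph{Theory Probab. Appl.} 4 (1959), 178--197.
\bibitem{Yu} B. Yu. Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22 (1994), 94--116.
\bibitem{ZT} I. Ziemann and S. Tu. Learning with little mixing. arXiv:2206.08269, 2022.
\end{thebibliography}

\end{document}
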